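# Sharp contraction bounds and admissible durations for Hamiltonian Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact Hamiltonian Monte Carlo with duration $T$, for potentials that have an $L$-Lipschitz gradient and are $K$-strongly convex at distances beyond $\mathcal R$. We prove a dimension-free Kantorovich contraction whenever $LT^2\le 9/4$, with no restriction on $T$ in terms of $K$ or $\mathcal R$. The exponent in the rate is optimal up to a constant factor, and asymptotically exact as $LT^2\to0$ and $L\mathcal R^2\to\infty$. If constants may depend on the dimension and on the third derivative, then contraction holds for all such potentials exactly when $\sqrt L\,T\le j_0=2.4048\ldots$, the first zero of the Bessel function $J_0$. The dimension-free statement cannot be extended to this whole range.

## 1. Introduction

Hamiltonian Monte Carlo (HMC) samples from a measure $\mu(dx)\propto e^{-U(x)}dx$ on $\mathbb R^d$. Each step draws a Gaussian velocity and follows the Hamiltonian dynamics for a time $T$. Long trajectories are the reason for using the method, so it matters how large $T$ may be in a convergence theorem.

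Bou-Rabee, Eberle and Zimmer [3] proved that the transition kernel $\Pi$ of exact HMC contracts a Kantorovich distance, without global convexity, provided

$$LT^2\le\min\Big(\frac KL,\ \frac14,\ \frac1{256\,L\mathcal R^2}\Big).\tag{1}$$

On this range their rate is at most $KT^2e^{-24L\mathcal R^2}$. The best duration allowed by (1) gives a rate of at most $(K/L)^2$, even without energy barriers.

Our main result replaces (1) by $LT^2\le9/4$. It gives

$$\mathcal W^1(\nu\Pi^n,\nu'\Pi^n)\le Me^{-cn}\,\mathcal W^1(\nu,\nu')\tag{2}$$

for all initial laws, where, with an absolute constant $C$,

$$M=Ce^{\Lambda+CL^2T^2\mathcal R^2},\qquad c=\frac{T^2\min(K,\mathcal R^{-2})}{CM},\qquad \Lambda=\frac{(L-K)^2\mathcal R^2}{16L}.\tag{3}$$

For $T=L^{-1/2}$ the rate is $(K/L)e^{-O(1+L\mathcal R^2)}$. On the range (1) it is at least an absolute multiple of $KT^2e^{-L\mathcal R^2/16}$. A double well shows that the exponent $\Lambda$ cannot be lowered.

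We also determine the longest duration for which (2) holds throughout the class. Gaussian targets suggest the resonance time $\pi/\sqrt L$. The answer is $j_0/\sqrt L$, already for strongly convex potentials in dimension three.

Several works have refined [3]. Bou-Rabee and Schuh treat mean-field models in [5]. In [6] they remove the condition $LT^2\le K/L$ by *assuming* that $\nabla U$ is co-coercive at large distances. Chak and Monmarché [7] remove it by assuming a Hessian lower bound outside a ball. They also remove the factor $1/T$ from the exponent, and they cover generalized and unadjusted HMC. All these results require $LT^2$ to be at most a small multiple of the inverse of a parameter of the type $L\mathcal R^2$.

For strongly convex potentials, Chen and Vempala [8] obtained a rate of order $KT^2$ for $LT^2\le1/4$. Monmarché [12] proved entropy decay for $LT^2\le1/16$ under a logarithmic Sobolev inequality. His result has no restriction involving $\mathcal R$ and captures low-temperature exponents, but it is not a contraction between arbitrary initial laws. The recent acceleration result [11] concerns random durations, and hence a different chain.

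We use the coupling of [3] with a different parameter, and the method of concave distance functions of Eberle [9]; see [10] for discrete time. Co-coercivity [1] has been applied to HMC in [4, 6]. The new ingredients are:

- a proof that co-coercivity at large distances follows from the other assumptions;
- a sharp weighted Poincaré inequality along synchronous trajectories;
- a comparison of the coupling distance with an absorbed Gaussian step.

## 2. Main results

### 2.1. Hamiltonian Monte Carlo

Let $q_t(x,v)$ solve $\ddot q=-\nabla U(q)$ with $q_0=x$ and $\dot q_0=v$. The kernel $\Pi(x,\cdot)$ is the law of $q_T(x,\xi)$ with $\xi\sim\mathcal N(0,I_d)$. It is reversible with respect to $\mu$.

For an increasing concave function $f$ with $f(0)=0$, we write $\mathcal W_f$ for the Kantorovich distance with cost $f(|x-y|)$. The case $f(r)=r$ is denoted by $\mathcal W^1$.

### 2.2. Assumptions

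**Assumption 2.1.** The function $U$ is in $C^1(\mathbb R^d)$, and there are constants $0<K<L$ and $\mathcal R\ge0$ such that:

- **(A1)** $\nabla U$ is $L$-Lipschitz.
- **(A2)** $(x-y)\cdot(\nabla U(x)-\nabla U(y))\ge K|x-y|^2$ whenever $|x-y|\ge\mathcal R$.

This is the hypothesis of [3] without its bounds on third and fourth derivatives. The inequality $K\le L$ is automatic, and the case $K=L$ is covered by decreasing $K$.

### 2.3. Coupling

For $x\ne y$ put $r=|x-y|$, $e=(x-y)/r$ and $R'=|q_T(x,\xi)-q_T(y,\eta)|$. Let $r_1=n_1(\mathcal R+L^{-1/2})$, where $n_1$ is the absolute constant in Lemma 3.3.

For $r\ge r_1$ we use the synchronous coupling $\eta=\xi$. For $r<r_1$ we set

$$\eta=\begin{cases}\xi+re/T&\text{if }\mathcal U\le\varphi(e\cdot\xi+r/T)/\varphi(e\cdot\xi),\\ \xi-2(e\cdot\xi)e&\text{otherwise.}\end{cases}\tag{4}$$

Here $\varphi$ is the standard normal density, and $\mathcal U$ is an independent uniform variable on $(0,1)$. This is the coupling of [3, Section 2.3] with $\gamma=1/T$. It is shown there that $\eta\sim\mathcal N(0,I_d)$.

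### 2.4. Contractivity

**Theorem 2.2 (Dimension-free contraction).** *There is an absolute constant $C$ with the following property. Suppose that Assumption 2.1 holds and $LT^2\le9/4$, and define $M$ and $c$ by (3). Then there is an increasing concave function $f$, depending only on $K,L,\mathcal R,T$, such that $r/M\le f(r)\le r$ and*

$$E[f(R')]\le(1-c)f(|x-y|)\qquad\text{for all }x\ne y.$$

**Theorem 2.3 (Contraction up to the Bessel threshold).** *Suppose that Assumption 2.1 holds and $LT^2\le j_0^2$.*

*(a) If $\mathcal R=0$, then the synchronous coupling satisfies $R'\le(1-KT^2/5000)|x-y|$.*

*(b) If $U\in C^2$ and $\nabla^2U$ is Lipschitz, then there are $c>0$, $M<\infty$ and an increasing concave $f$ with $r/M\le f(r)\le r$ such that*

$$\mathcal W_f(\delta_x\Pi,\delta_y\Pi)\le(1-c)f(|x-y|)\qquad\text{for all }x,y.$$

*These objects may also depend on $d$ and on the Lipschitz constant of $\nabla^2U$.*

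### 2.5. Quantitative bounds for convergence to equilibrium

By Kantorovich duality, a contraction between Dirac masses extends to all initial laws. Iterating it gives the following.

**Corollary 2.4.** *In the setting of Theorem 2.2 or Theorem 2.3(b), we have $\mathcal W_f(\nu\Pi^n,\nu'\Pi^n)\le e^{-cn}\mathcal W_f(\nu,\nu')$, and (2) holds. In particular, $\mathcal W^1(\nu\Pi^n,\mu)\le\varepsilon$ for $n\ge c^{-1}\log(M\mathcal W^1(\nu,\mu)/\varepsilon)$.*

### 2.6. Sharpness

**Theorem 2.5 (The rate).** *Fix $K,L,\mathcal R,T$. Suppose that (2) holds with rate $c$, and some finite $M$, for each potential on $\mathbb R$ satisfying Assumption 2.1. Then, with an absolute constant $C$,*

$$1-e^{-c}\le CT^2\min(K,\,Le^{-\Lambda}).$$

**Theorem 2.6 (The duration).** *If $LT^2>j_0^2$, then there are $K>0$, $\lambda>1$ and $U\in C^\infty(\mathbb R^3)$, with $KI\le\nabla^2U\le LI$ and bounded third and fourth derivatives, such that*

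$$\sup_{x\ne y}\frac{\mathcal W^1(\delta_x\Pi^n,\delta_y\Pi^n)}{|x-y|}\ge\frac{\lambda^n}2\qquad\text{for all }n.$$

**Theorem 2.7 (The dimension).** *Let $1.9\le\sqrt L\,T<\pi$. There are $K$ and $\mathcal R$ with the following property. For every increasing concave $f$ with $f(0)=0$ and $0<f'(0+)<\infty$, there is a smooth potential satisfying Assumption 2.1, in some dimension, for which*

$$\mathcal W_f(\delta_x\Pi,\delta_y\Pi)>f(|x-y|)\qquad\text{for some }x,y.$$

**Remark 2.8 (What is not settled).** The rate in Theorem 2.2 has the optimal order $KT^2$ when $L\mathcal R^2$ is bounded. We do not know whether the correction $L^2T^2\mathcal R^2$ is necessary, nor what the optimal prefactor is in general. The absolute constants are large, so the explicit bounds of [3, 7] can be numerically better for moderate parameters.

The largest value of $\sqrt L\,T$ for a dimension-free one-step contraction lies in $[1.5,1.9]$. Theorem 2.7 does not exclude a dimension-free bound (2) obtained over several steps. Numerical HMC is not treated here.

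## 3. A priori estimates

Replacing $U$ by $U(\cdot/\sqrt L)$ changes $(K,\mathcal R,T)$ into $(K/L,\sqrt L\mathcal R,\sqrt LT)$. **From now on $L=1$.** Unless stated otherwise, $C,C_1,\dots$ are absolute constants.

### 3.1. Bounds for the force

Write $z=x-y$ and $F=\nabla U(x)-\nabla U(y)$. Define

$$\psi(s)=\min\big(s,\,((1-K)\mathcal R-s)^+\big),\qquad s\ge0.$$

The function $\psi$ is 1-Lipschitz, and $\int_0^\infty\psi=4\Lambda$.

**Lemma 3.1.** *For every unit vector $n$ and every $s\ge0$,*

$$-n\cdot F\le\psi(s)+|z-sn|.\tag{5}$$

*Moreover,*

$$|F|^2\le z\cdot F-\tfrac K2|z-F|^2+2\mathcal R^2.\tag{6}$$

The error $2\mathcal R^2$ is too large when $K$ is small. The next lemma removes it at a distance that does not depend on $K$.

**Lemma 3.2.** *There is an absolute constant $n_0\ge1$ such that $|F|^2\le\frac52\,z\cdot F$ whenever $|z|\ge n_0\mathcal R$.*

### 3.2. Bounds for the coupling distance

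**Lemma 3.3.** *Let $\eta=\xi$ and $n_1=15n_0$.*

*(a) If $T\le j_0$ and $r\ge71\mathcal R/\sqrt K$, then $R'\le(1-KT^2/5000)r$.*

*(b) If $T\le3/2$ and $r\ge n_1\mathcal R$, then $R'\le(1-KT^2/18000)r$.*

For the coupling (4), put $W=T\,e\cdot(\xi-\eta)$ and $S=r+W$. Thus $S$ is the final distance under free motion. Let $Z$ denote a standard normal variable.

**Lemma 3.4.** *We have $S\ge0$, $E[W]=0$ and $E[W^+]\le T$. For odd functions $h$ of linear growth,*

$$E[h(S)]=E[h(r+2TZ)].\tag{7}$$

*Furthermore, $P[S=0]=P[|Z|\ge r/(2T)]$ and $P[W\ge T]=P[\frac12\le Z\le\frac12+\frac rT]$. If $T\le3/2$, then*

$$R'\le r\cosh T+W\,\frac{\sinh T}T,\tag{8}$$

$$R'\le r+W+\tfrac12T^2\psi(r)+C_1T^2(|W|+T^2r).\tag{9}$$

## 4. Proofs of a priori bounds

**Proof of Lemma 3.1.** By (A1), it suffices to prove (5) for $z=sn$. The function $g(s)=n\cdot(\nabla U(y+sn)-\nabla U(y))$ is 1-Lipschitz. It satisfies $g(0)=0$, and $g(s)\ge Ks$ for $s\ge\mathcal R$. Hence $g\ge-\psi$.

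For (6), let $\tilde U=U-\frac K2|\cdot|^2$. Integration along segments gives

$$-\mathcal R^2\le\tilde U(b)-\tilde U(a)-\nabla\tilde U(a)\cdot(b-a)\le\tfrac{1-K}2|b-a|^2.$$

Bound $\tilde U(x+w)$ from above at $x$ and from below at $y$. Bound $\tilde U(y-w)$ from above at $y$ and from below at $x$. With $\tilde F=F-Kz$, adding the two inequalities gives

$$0\le\tilde F\cdot z+2\tilde F\cdot w+(1-K)|w|^2+2\mathcal R^2.$$

The choice $w=-\tilde F/(1-K)$ yields $(F-Kz)\cdot(F-z)\le2\mathcal R^2$. Since $|F|\le|z|$, we have $|z|^2-z\cdot F\ge\frac12|z-F|^2$, and (6) follows. ∎

**Proof of Lemma 3.2.** Let $z=re$, $G(s)=\nabla U(y+se)$, $g=e\cdot G$ and $m=g(r)-g(0)$. Then $z\cdot F=rm$ and $0\le m\le r$. Let $D(s)$ be the component of $G(s)-G(0)$ orthogonal to $e$, and put $D^*(s)=D(r)-D(r-s)$. Since $|F|^2=m^2+|D(r)|^2$, it suffices to show that $|D(r)|^2\le\frac32rm$.

*Step 1: tilted rays.* Let $\mathcal R\le a<b\le r-\mathcal R$. By (A2), $g(0)\le g\le g(r)$ on $[\mathcal R,r-\mathcal R]$. Hence

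$$I=\int_a^b(g(s)-g(0))\,ds\qquad\text{and}\qquad I^*=\int_a^b(g(r)-g(r-s))\,ds$$

lie in $[0,rm]$. If $a+b=r$, then also $I+I^*\le rm$.

For $w\perp e$, integrating (A2) along the ray from $y$ in direction $e+w$ gives

$$U(y+b(e+w))-U(y+a(e+w))\ge(b-a)\,G(0)\cdot(e+w).$$

Expand the two terms on the left around $y+be$ and $y+ae$. By (A1),

$$I+w\cdot(bD(b)-aD(a))+\tfrac12(a^2+b^2)|w|^2\ge0.$$

We minimize over $w$, and then repeat the argument with $x$ and $y$ exchanged:

$$|bD(b)-aD(a)|^2\le2(a^2+b^2)I,\qquad|bD^*(b)-aD^*(a)|^2\le2(a^2+b^2)I^*.\tag{10}$$

*Step 2: a rough bound.* Let $r\ge4\mathcal R$, $D_i=D(ir/4)$ and $D_i^*=D_4-D_{4-i}$. Then

$$2D_4=3(2D_2-D_1)-(3D_3-2D_2)+3(2D_2^*-D_1^*)-(3D_3^*-2D_2^*).$$

Each bracket is controlled by (10), so $|D(r)|\le C\sqrt{rm}$.

*Step 3: improving the constant.* Let $\lambda<1/2$, $r\ge4\mathcal R/\lambda$, $a=\lambda r$ and $b=r-a$. Apply Step 2 to the two end segments of length $a$. The increment of $g$ over each of them is at most $m$. Therefore $|D(a)|$ and $|D^*(a)|$ are at most $C\sqrt{\lambda rm}$.

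By (10), the sum of $(1-\lambda)D(b)-\lambda D(a)$ and $(1-\lambda)D^*(b)-\lambda D^*(a)$ has norm at most $\sqrt{2I}+\sqrt{2I^*}\le2\sqrt{rm}$. This sum equals $2(1-\lambda)D(r)-D(a)-D^*(a)$. Thus

$$|D(r)|\le\frac{1+C\sqrt\lambda}{1-\lambda}\sqrt{rm}.$$

Take $\lambda$ sufficiently small and $n_0=4/\lambda$. ∎

In the next two proofs, $z_t$ is the difference of the two trajectories and $F_t=-\ddot z_t$ is the difference of the gradients. Thus $|F_t|\le|z_t|$.

**Proof of Lemma 3.3.** The first Dirichlet eigenvalue of a disc of radius $T$ is $j_0^2/T^2$. Applied to radial functions, this says that every $w\in C^1([0,T])$ with $w_0=0$ satisfies

$$\int_0^T(T-t)|w_t|^2dt\le\frac{T^2}{j_0^2}\int_0^T(T-t)|\dot w_t|^2dt.\tag{11}$$

Equality holds for $w_t=J_0(j_0(T-t)/T)$. Since $\dot z_0=0$, Taylor's formula and (11) with $w=\dot z$ give

$$|z_T|^2-r^2=2\int_0^T(T-t)\big(|\dot z_t|^2-z_t\cdot F_t\big)dt\le2\int_0^T(T-t)\Big(\frac{T^2}{j_0^2}|F_t|^2-z_t\cdot F_t\Big)dt.\tag{12}$$

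(a) Put $Q=\int_0^T(T-t)|z_t-F_t|^2dt$. By (6) and (12),

$$|z_T|^2\le r^2-KQ+2\mathcal R^2T^2.$$

If $Q\ge T^2r^2/1250$, the claim follows because $r^2\ge5000\mathcal R^2/K$.

Otherwise, we use $z_T=z_0\cos T+\int_0^T\sin(T-t)(z_t-F_t)\,dt$. By Cauchy–Schwarz,

$$|z_T|\le r|\cos T|+T\sqrt{Q/2}\le(1-T^2/50)r,$$

since $|\cos T|\le1-T^2/25$ on $[0,j_0]$.

(b) As long as $z_t\ne0$, we have $\frac{d^2}{dt^2}|z_t|\ge-|z_t|$. Variation of constants gives $|z_t|\ge r\cos t\ge r/15$ on $[0,T]$. Hence Lemma 3.2 and (A2) apply along the whole trajectory. Since $T^2/j_0^2<0.39$, inequality (12) gives

$$|z_T|^2\le r^2-\frac1{20}\int_0^T(T-t)K|z_t|^2dt\le\Big(1-\frac{KT^2}{9000}\Big)r^2.\qquad∎$$

**Proof of Lemma 3.4.** In the first case of (4), $S=0$. In the second, $S=r+2T\,e\cdot\xi>0$. On $(0,\infty)$, the law of $S$ has density

$$\frac1{2T}\Big[\varphi\Big(\frac{s-r}{2T}\Big)-\varphi\Big(\frac{s+r}{2T}\Big)\Big].$$

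Together with $W^+\le2T(e\cdot\xi)^+$, this proves all the distributional statements.

Next,

$$z_t=(r+tW/T)\,e-\int_0^t(t-s)F_s\,ds,\qquad\text{where } r+tW/T\ge0.\tag{13}$$

Comparison with the corresponding scalar Volterra equation gives $|z_t|\le r\cosh t+W\sinh(t)/T$. This proves (8). Inserting this bound into (13), we obtain

$$\Delta:=\max_{t\le T}|z_t-z_0|\le C(|W|+T^2r).$$

For (9) we may assume $z_T\ne0$. Let $n=z_T/|z_T|$. Then $|z_t-rn|\le|z_t-z_T|+\big||z_T|-r\big|\le3\Delta$. Take the inner product of (13) at $t=T$ with $n$, and use (5) with $s=r$. This gives $R'\le r+W+\frac12T^2(\psi(r)+3\Delta)$. ∎

## 5. Proofs of main results

**Proof of Theorem 2.2.** Let $\ell=1+\mathcal R$, so that $r_1=n_1\ell$. Put

$$r_2=5r_1,\qquad A=A_0(T^2\ell+1/\ell),\qquad\kappa=T^2/(100\ell^2).$$

Define $f$ by $f(0)=0$ and

$$f'(s)=\exp\Big(-\int_0^sa\Big),\qquad a=\big(\tfrac14\psi+A\big)1_{[0,r_2]}.$$

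Then $f$ is concave, and

$$1\ge f'\ge f'(r_2)=e^{-\Lambda-Ar_2},\qquad Ar_2\le C(1+T^2\mathcal R^2).$$

We will show that

$$E[f(R')]\le f(r)-\kappa rf'(r)\qquad\text{for }0<r<r_1.\tag{14}$$

For $r\ge r_1$, Lemma 3.3(b) and concavity give the same bound with $KT^2/18000$ in place of $\kappa$. Since $rf'(r)\ge f'(r_2)f(r)$ and $\min(K,\ell^{-2})\ge\frac14\min(K,\mathcal R^{-2})$, the theorem then follows.

Three absolute constants are chosen in this order: $A_1\ge1$ large, $T_0\le1$ small, and $A_0$ large. By concavity, (14) holds whenever $E[f(R')]\le f((1-\kappa)r)$.

*(i) The case $T\ge T_0$.* We have $\cosh T-\sinh(T)/T\le0.94$ for $T\le3/2$. By (8), $R'\le0.94r$ on $\{S=0\}$, and $E[R']\le3r$.

With $u=r/(2T)$, the Gaussian tail bound gives

$$P[S=0]\ge e^{-u-u^2/2}\ge e^{-Ar/100},$$

provided $A_0\ge100n_1/T_0^4$. This choice also ensures $A\ge150$.

Put $H(s)=f(r_2)-f(s)$. Since $a\ge A$ on $[0,r_2]$, we have $H(0.94r)\ge e^{0.03Ar}H(0.97r)$. Also $H(0.97r)\ge f'(r_2)$. Using $f(R')\le f(r_2)+f'(r_2)R'$ on $\{S>0\}$, we find

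$$E[f(R')]\le f(r_2)-e^{0.02Ar}H(0.97r)+3rf'(r_2)\le f(r_2)-H(0.97r)=f(0.97r).$$

As $\kappa<0.03$, this proves (14).

*(ii) The case $T<T_0$ and $r\le4A_1T$.* Write (8) as $R'\le r+\Delta$, where $E[\Delta]=r(\cosh T-1)\le T^2r$. On $\{W\ge T\}$ we have $\Delta\ge T$. Moreover, $f'(r+u)\le e^{-AT/2}f'(r)$ for $u\ge T/2$, and $AT/2\ge A_0T^2$. Hence

$$f(R')-f(r)\le f'(r)\Big(\Delta-\tfrac T2(1-e^{-A_0T^2})1_{\{W\ge T\}}\Big).$$

By Lemma 3.4, $P[W\ge T]\ge\beta r/T$ with $\beta=\varphi(\frac12+4A_1)$. Therefore

$$E[f(R')]-f(r)\le rf'(r)\Big(T^2-\tfrac\beta4\min(A_0T^2,1)\Big)\le-T^2rf'(r),$$

provided $T_0^2\le\beta/8$ and $A_0\ge8/\beta$.

*(iii) The case $T<T_0$ and $r>4A_1T$.* Put

$$\epsilon=C_1T^2,\qquad D=\tfrac12T^2\psi(r)+\epsilon(T^2r+2T),\qquad b=D+\kappa r,\qquad m=\epsilon r+D.$$

Since $T\le r$, we have $b\le(1+3C_1)T^2r$. For small $T_0$, we thus have $\epsilon r+b\le r/2$ and $A_1T^2\le1/4$.

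*Removing the term $|W|$.* Let $\hat R=r+D+(1-\epsilon)W=m+(1-\epsilon)S$. By (9) and $E[W^+]\le T$,

$$R'\le\hat R+2\epsilon(W^+-E[W^+]).$$

Hence $f(R')\le f(\hat R)+2\epsilon f'(\hat R)(W^+-E[W^+])$. The variable $f'(\hat R)$ is a decreasing function of $W$, and $W^+$ is an increasing one. Their covariance is therefore nonpositive, and $E[f(R')]\le E[f(\hat R)]$.

*Localizing $f$.* Define

$$\bar a=\frac{\psi(r)}4+A_1(T+T^2r)+\frac r{4\ell^2},\qquad a_*(s)=\Big(\bar a-\frac{|s-r|}4\Big)^+.$$

Then $\bar a\le r$, so $a_*$ vanishes beyond $r_2$. For $A_0\ge2n_1A_1$ we also have $\bar a\le\psi(r)/4+A$. As $\psi$ is 1-Lipschitz, it follows that $a_*\le a$.

Define $f_*$ from $a_*$ in the same way as $f$ from $a$, and let $r'=(1-\kappa)r$. The ratio $f'/f_*'$ is nonincreasing, so

$$f(s)-f(r')\le\frac{f'(r')}{f_*'(r')}\big(f_*(s)-f_*(r')\big)\qquad\text{for all }s\ge0.$$

It remains to prove that $E[f_*(\hat R)]\le f_*(r')$.

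*Gaussian interpolation.* Let $h(v)=\operatorname{sgn}(v)\,(f_*(m+|v|)-f_*(m))$. Then $h'$ is positive and Lipschitz, and

$$h''=-\hat a\,h',\qquad\hat a(v)=\operatorname{sgn}(v)\,a_*(m+|v|).$$

Put $\sigma=2T(1-\epsilon)$. For $s\in[0,1]$, let

$$y_s=(1-\epsilon)r-(1-s)b\ \ge\ r/2,\qquad u(s)=E[h(y_s+\sqrt s\,\sigma Z)].$$

Then $u(0)=f_*(r')-f_*(m)$. By (7), $u(1)=E[f_*(\hat R)]-f_*(m)$. For $s>0$,

$$u'(s)=E[h'(y_s+\sqrt s\,\sigma Z)]\,\Big(b-\frac{\sigma^2}2\int\hat a\,d\nu_s\Big),\tag{15}$$

where $\nu_s$ is the probability measure with density proportional to $h'(v)\exp(-(v-y_s)^2/(2s\sigma^2))$.

Let $\omega^2=\int(v-y_s)^2\nu_s(dv)$. Integration by parts and $|\hat a|\le r$ give

$$\omega^2=s\sigma^2\Big(1-\int(v-y_s)\hat a(v)\,\nu_s(dv)\Big)\le\sigma^2(1+r\omega).$$

Thus $\omega\le2T+4T^2r$.

We also have $|\hat a(v)-\hat a(y_s)|\le4|v-y_s|$. For $v>0$ this holds because $a_*$ is $\frac14$-Lipschitz. For $v<0$ it follows from $|\hat a|\le r\le2y_s$. Finally, $|m+y_s-r|\le b$, so $\hat a(y_s)\ge\bar a-b/4$.

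Consequently $\int\hat a\,d\nu_s\ge\bar a-b/4-4\omega$. Using also $\epsilon\bar a\le C_1T^2r$, we obtain

$$\frac{\sigma^2}2\int\hat a\,d\nu_s\ \ge\ 2T^2\big(\bar a-C_2(T+T^2r)\big),$$

where $C_2$ does not depend on $A_1$. For $A_1\ge C_1+C_2$, the right side is at least $b$. By (15), $u(1)\le u(0)$. This proves (14). ∎

**Proof of Theorem 2.3.** Part (a) is Lemma 3.3(a).

For (b), let $r_*=1+71\mathcal R/\sqrt K$. In this proof, constants may depend on $K,\mathcal R,T,d$ and the Lipschitz constant of $\nabla^2U$. We first bound the total variation distance by matching the endpoints of two trajectories, as in the one-shot coupling of [2].

A trajectory from $x$ to $q$ is a solution of

$$x_t=(1-t/T)x+(t/T)q+\int_0^T\mathcal G(t,s)\nabla U(x_s)\,ds,$$

where $\mathcal G$ is the Dirichlet Green function of $-d^2/dt^2$ on $[0,T]$. Its operator norm on $L^2$ is $T^2/\pi^2<1$. By the contraction principle, there is a unique solution, and it is Lipschitz in $(x,q)$ as an element of $L^2$. Its initial velocity

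$$v(x,q)=\frac{q-x}T+\int_0^T(1-s/T)\nabla U(x_s)\,ds$$

is therefore Lipschitz as well.

It follows that $v\mapsto q_T(x,v)$ is a $C^1$ diffeomorphism whose derivative $B(x,v)$ has a uniformly bounded inverse. Since $\nabla^2U$ is Lipschitz, the variational equation shows that $B$ is Lipschitz. Hence so is $\log|\det B|$.

The transition density is

$$p(x,q)=\frac{(2\pi)^{-d/2}e^{-|v(x,q)|^2/2}}{|\det B(x,v(x,q))|}.$$

For $r=|x-y|\le r_*$ we obtain $p(y,q)\ge p(x,q)e^{-Cr(1+|v(x,q)|)}$. Integration and Jensen's inequality give

$$d_{\rm TV}(\delta_x\Pi,\delta_y\Pi)\le1-e^{-C_0r}.$$

Let $f(r)=1-e^{-2C_0r}+\epsilon r$. Keep the common mass of the two laws fixed, and transport the remainder optimally for $\mathcal W^1$. This shows that $\mathcal W_f\le d_{\rm TV}+\epsilon\mathcal W^1$. Synchronous coupling gives $\mathcal W^1(\delta_x\Pi,\delta_y\Pi)\le r\cosh T$. Thus, for $r\le r_*$,

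$$\mathcal W_f(\delta_x\Pi,\delta_y\Pi)\le\frac{1-e^{-2C_0r}}{1+e^{-C_0r_*}}+\epsilon r\cosh T\le(1-c)f(r)$$

if $\epsilon$ and $c$ are small.

For $r\ge r_*$, Lemma 3.3(a) decreases $f$ by at least $\epsilon KT^2r/5000$. This is at least a fixed fraction of $f(r)$. Finally, divide $f$ by $f'(0)$. ∎

## 6. Proofs of results in Section 2.6

**Proof of Theorem 2.5.** Let $U$ be even, and let $g$ be odd and Lipschitz. Then (2) gives $\langle g,\Pi^ng\rangle_\mu=O(e^{-cn})$. Since $\Pi$ is self-adjoint, Jensen's inequality for the spectral measure, with $n$ even, yields $\langle g,\Pi g\rangle_\mu\le e^{-c}\|g\|_\mu^2$.

Start the Hamiltonian flow from its invariant law $\mu\otimes\mathcal N(0,1)$. Stationarity and Cauchy–Schwarz give

$$(1-e^{-c})\|g\|_\mu^2\le\tfrac12E\big[(g(q_T)-g(q_0))^2\big]\le\tfrac12T^2\|g'\|_\mu^2.$$

For $U(x)=Kx^2/2$ and $g(x)=x$, this reads $1-e^{-c}\le KT^2/2$.

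Next let $b=(1-K)\mathcal R/4$, so that $b^2=\Lambda$. Define

$$U(x)=\begin{cases}b^2-x^2/2&\text{for }|x|\le b,\\(|x|-2b)^2/2&\text{for }|x|>b.\end{cases}$$

Then (A1) holds. For $x-y\ge\mathcal R$ we have $U'(x)-U'(y)\ge x-y-4b\ge K(x-y)$, so (A2) holds too.

Take $g(x)=\max(-1,\min(x,1))$. Then $\int g'^2e^{-U}\le2e^{1/2-b^2}$. Integrating over $[2b+1,2b+2]$ gives $\int g^2e^{-U}\ge e^{-2}$. Hence $1-e^{-c}\le CT^2e^{-\Lambda}$. ∎

The remaining two proofs use slowly varying cutoffs. For $\delta>0$, let $\chi_\delta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and zero on $[\delta,\infty)$, with

$$|u\chi_\delta'(u)|+|u^2\chi_\delta''(u)|\le\delta.$$

A slowly varying function of $\log u$ has these properties.

**Proof of Theorem 2.6.** *Step 1: an expanding Hessian path.* Let $\zeta_0=0$, $\dot\zeta_t=J_0(j_0(T-t)/T)$ and $u=-\ddot\zeta-\zeta$. Let $H_t$ be the orthogonal projection of $\mathbb R^2$ onto the line through $(\epsilon u_t,1)$.

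The solution of $\ddot z=-H_tz$ with $z_0=e_1$ and $\dot z_0=0$ is $z=(1,\epsilon\zeta)+O(\epsilon^2)$ in $C^2$. Since $H_t$ is a projection, $z\cdot H_tz=|\ddot z|^2$. The identity in (12) and the equality case of (11) give

$$|z_T|^2=1+2\epsilon^2\Big(\frac{T^2}{j_0^2}-1\Big)\int_0^T(T-t)\ddot\zeta_t^2\,dt+O(\epsilon^3)>1$$

for small $\epsilon$.

This inequality is stable under small $L^1$ perturbations of $H$. We may therefore assume that $H$ is smooth, equals $\frac12I$ near $t=0$ and $t=T$, and satisfies $2kI\le H_t\le(1-2k)I$ for some $k>0$ with $\sqrt kT<\pi/2$. Write $z_T=\lambda Oe_1$, where $\lambda>1$ and $O$ is a rotation.

*Step 2: the potential.* We use an extra coordinate $s$ as a clock. Put $\theta=\cos(\sqrt kT)\in(0,1)$. Define $\Gamma(s)=0$ for $s\le1$, and

$$\Gamma\big(\theta^{-m}\cos(\sqrt kt)\big)=O^{-m}\big(H_t-\tfrac12I\big)O^m,\qquad m\ge1,\quad 0\le t\le T.$$

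Then $\Gamma$ is smooth. For $s\ge1$ it satisfies $\Gamma(s/\theta)=O^{-1}\Gamma(s)O$, and hence $\Gamma^{(i)}(s)=O(s^{-i})$.

On $\mathbb R\times\mathbb R^2$, set

$$U(s,w)=\tfrac k2s^2+\tfrac14|w|^2+\tfrac12\chi_\delta(|w|/s)\,w\cdot\Gamma(s)w,$$

where the last term is zero for $s\le1$. The Hessian is $\operatorname{diag}(k,\frac12I+\chi_\delta\Gamma)+O(\delta)$. It lies between $\frac k2I$ and $I$ for small $\delta$.

The map $\Sigma(s,w)=\theta^{-1}(s,O^{-1}w)$ satisfies $U\circ\Sigma=\theta^{-2}U$ on $\{s\ge1\}$. It therefore maps trajectories in this region to trajectories. This self-similarity also shows that the third and fourth derivatives of $U$ are bounded.

*Step 3: expansion.* Let $\Phi(x)=q_T(x,0)$. It maps $(\theta^{-m},0)$ to $(\theta^{1-m},0)$. By Step 1, its derivative at that point maps $(0,O^{-m}e_1)$ to $\lambda(0,O^{1-m}e_1)$.

Fix $n$, and put $x=(\theta^{-n-1},0)$. There is then a nearby point $y$ such that

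$$|\Phi^n(x)-\Phi^n(y)|\ge\tfrac12\lambda^n|x-y|,$$

with all trajectories involved lying in $\{s>1\}$. The same inequality holds for $\Sigma^ix$ and $\Sigma^iy$, whose distance tends to infinity with $i$.

By Gronwall's inequality, $\mathcal W^1(\delta_{x'}\Pi^n,\delta_{\Phi^n(x')})$ is bounded uniformly in the starting point $x'$. Letting $i\to\infty$ proves the theorem. ∎

**Proof of Theorem 2.7.** We construct a nonlinear coordinate that responds to forces but receives almost no noise in the first step.

*Step 1: a planar system.* For a symmetric $2\times2$ matrix $H$, write the time-$T$ solution of $\ddot q=-Hq$, with $q_0=\alpha e_1$ and $\dot q_0=ve_1$, as $\alpha\mathbf a+v\mathbf b$.

Choose $H$ with eigenvalues $1$ and $-1$, so that $e_1=(\cos\beta,\sin\beta)$ in its eigenbasis, where $\tan^2\beta=\sin T/\sinh T$. The distance from $\mathbf a$ to the line $\mathbb R\mathbf b$ is then

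$$\frac{\sin T\cosh T-\cos T\sinh T}{\sin T+\sinh T}.$$

This exceeds $1$ exactly when $\tan(T/2)\tanh(T/2)>1$, which holds on $[1.9,\pi)$. By continuity we may shrink $H$ so that $\|H\|\le1-4k$ for some $k>0$, while keeping a unit vector $p$ with

$$p\cdot\mathbf b=0,\qquad\lambda:=p\cdot\mathbf a>1.$$

Choose $v_*$ such that $\epsilon=P[|Z|>v_*]$ satisfies $(1-2\epsilon)\lambda>1$. Let

$$V(q)=\tfrac12\chi_\delta(|q|/\rho)\,q\cdot(H-kI)q.$$

For small $\delta$ we have $\|\nabla^2V\|\le1-2k$. For large $\rho$, the cutoff equals $1$ along all the planar solutions with $|\alpha|\le1$ and $|v|\le v_*$.

*Step 2: an almost noiseless coordinate.* For large $j$, choose a smooth odd $2\pi$-periodic function $\beta_j$ such that $|\beta_j|\le j^{-3}$, $|\beta_j'|\le1-1/j$, and $|\beta_j'|\to1$ in measure. A smoothed zigzag will do.

In polar coordinates on $\mathbb R^2$, put $g_j=\varrho\,\gamma_j(\varrho)\beta_j(\vartheta)$. Here $\gamma_j$ is a smooth cutoff that equals $1$ on $[1/j,j]$, is supported in $[1/(2j),2j]$, and satisfies $|\varrho\gamma_j'|\le C$. For large $j$ we have $|\nabla g_j|\le1$, and $\sup|g_j|\to0$.

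On $(\mathbb R^2)^N$, define

$$\phi_j(w)=N^{-1/2}\sum_{i=1}^Ng_j(w_i),$$

with $N=N_j$ so large that $\sup\|\nabla^2\phi_j\|\to0$. Note that $|\nabla\phi_j|\le1$.

Let $\xi'$ be standard normal in $(\mathbb R^2)^N$. Let $n$ be the random unit vector whose $i$-th block is $N^{-1/2}$ times the unit angular vector at $\xi_i'$, multiplied by the sign of $\beta_j'$ there (taken as $+1$ at zeros). For each $s>0$, the variables $g_j(s\xi_i')$ are independent and centred. Therefore, as $j\to\infty$,

$$\phi_j(s\xi')\to0\qquad\text{and}\qquad|\nabla\phi_j(s\xi')-n|\to0\qquad\text{in }L^2.\tag{16}$$

*Step 3: the potential.* On $\mathbb R\times\mathbb R^{2N}$, let

$$U(\alpha,w)=\tfrac k2(\alpha^2+|w|^2)+V(\alpha,\phi_j(w)).$$

For large $j$, (A1) holds. Moreover, (A2) holds with $K=k/2$ and $\mathcal R=4\|\nabla V\|_\infty/k$, independently of $j$.

Start the dynamics at $(\alpha,0)$, where $|\alpha|\le1$, with velocity $(\xi_1,\xi')$. Write $w_t=s_t\xi'+u_t$ with $s_t=\sin(\sqrt kt)/\sqrt k$. Then

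$$\ddot u=-ku-\partial_2V\,\nabla\phi_j(w_t),\qquad u_0=\dot u_0=0,$$

so $|u_t|$ is bounded independently of $j$. By (16) and Taylor's formula, both $|\nabla\phi_j(w_t)-n|$ and $\phi_j(w_t)-n\cdot u_t$ tend to zero in $L^2$ for each $t>0$. Their $L^2$ norms are bounded uniformly in $t$ and $j$.

Hence $q_t=(\alpha_t,n\cdot u_t)$ solves $\ddot q=-kq-\nabla V(q)$, up to an error that tends to zero in $L^1(dt\otimes P)$. Its initial data are $\alpha e_1$ and $\xi_1e_1$. By Gronwall's inequality and Step 1,

$$p\cdot(\alpha_T,\phi_j(w_T))\to\lambda\alpha\qquad\text{in probability on }\{|\xi_1|\le v_*\}.$$

The function $(\alpha,w)\mapsto p\cdot(\alpha,\phi_j(w))$ is 1-Lipschitz. Take $x=(r,0)$ with $r\le1$, and $y=0$. Under any coupling, the two endpoints are at distance at least $\lambda r-o(1)$ with probability at least $1-2\epsilon-o(1)$. Thus

$$\liminf_{j\to\infty}\mathcal W_f(\delta_x\Pi,\delta_y\Pi)\ge(1-2\epsilon)f(\lambda r).$$

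For small $r$ the right side exceeds $f(r)$, because $f(\lambda r)/f(r)\to\lambda$. ∎

## References

1. J.-B. Baillon and G. Haddad, *Quelques propriétés des opérateurs angle-bornés et n-cycliquement monotones*, Israel J. Math. 26 (1977).
2. N. Bou-Rabee and A. Eberle, *Mixing time guarantees for unadjusted Hamiltonian Monte Carlo*, arXiv:2105.00887.
3. N. Bou-Rabee, A. Eberle and R. Zimmer, *Coupling and convergence for Hamiltonian Monte Carlo*, Ann. Appl. Probab. 30 (2020), 1209–1250.
4. N. Bou-Rabee and M. Marsden, *Unadjusted Hamiltonian MCMC with stratified Monte Carlo time integration*, arXiv:2211.11003.
5. N. Bou-Rabee and K. Schuh, *Convergence of unadjusted Hamiltonian Monte Carlo for mean-field models*, Electron. J. Probab. 28 (2023).
6. N. Bou-Rabee and K. Schuh, *Nonlinear Hamiltonian Monte Carlo & its particle approximation*, arXiv:2308.11491.
7. M. Chak and P. Monmarché, *Reflection coupling for unadjusted generalized Hamiltonian Monte Carlo in the nonconvex stochastic gradient case*, arXiv:2310.18774.
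8. Z. Chen and S. S. Vempala, *Optimal convergence rate of Hamiltonian Monte Carlo for strongly logconcave distributions*, Theory Comput. 18 (2022).
9. A. Eberle, *Reflection couplings and contraction rates for diffusions*, Probab. Theory Related Fields 166 (2016).
10. A. Eberle and M. B. Majka, *Quantitative contraction rates for Markov chains on general state spaces*, Electron. J. Probab. 24 (2019).
11. S. Mitra, V. Srinivasan, X. Wang and A. Wibisono, *Accelerated mixing time of randomized Hamiltonian Monte Carlo*, arXiv:2607.12902.
12. P. Monmarché, *An entropic approach for Hamiltonian Monte Carlo: the idealized case*, arXiv:2209.13405.
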